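\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\operatorname{CT}}
\title{Inverse Scattering on Asymptotically de Sitter Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Klein--Gordon equation is considered on spacetimes, without symmetry, which are asymptotically de Sitter in the past and in the future. The scattering operator at one mass is shown to determine the Taylor series of the metric at infinity, provided that opposite light rays do not refocus. There is an explicit sequence of exceptional masses, at which the conformal class is still recovered. Potentials are recovered at every mass. Refocusing is impossible unless the Cauchy surface has very special topology, and an example shows that it is a real obstruction. As an application, analytic spacetimes and smooth Einstein spacetimes are determined globally. In particular, the scattering operator at any one mass distinguishes all four-dimensional vacuum spacetimes close to de Sitter space.
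\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask how much of a universe can be recovered from the way it scatters a single linear field. The spacetimes are asymptotically de Sitter, the mass of the field is fixed, and the metric may depend on space and time in an arbitrary smooth way. We show that, outside a degenerate geometric situation, the scattering operator determines the metric or the potential to infinite order at infinity. We then deduce that it determines the whole spacetime when this is analytic or satisfies the Einstein equations.

Let $Y$ be a closed connected manifold of dimension $n\geq2$, and let $M=[0,1]_t\times Y$, with boundary components $Y_-$ and $Y_+$. An \emph{asymptotically de Sitter metric} is a metric $g=\hat g/x^2$ on the interior of $M$. Here $\hat g$ is a smooth Lorentzian metric on $M$ for which the level sets of $t$ are spacelike, and $x$ is a boundary defining function with $|dx|^2_{\hat g}=-1$ on $\p M$. After a change of $x$ which is $O(x^2)$, there are collars of $Y_\pm$ in which
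\begin{equation}\label{nf}
g=\frac{-dx^2+h(x,y,dy)}{x^2}.
\end{equation}
We always use these collars. Fix $m\geq0$ and a real potential $V\in xC^\infty(M)$, and put
\[
P=-\operatorname{div}_g\operatorname{grad}_g+m^2+V,\qquad \nu=\sqrt{n^2/4-m^2}\in[0,n/2]\cup i(0,\infty).
\]
A smooth solution of $Pu=0$ has an asymptotic expansion at each end. Its \emph{data} there are the pair $(a,b)$, where $b$ is the coefficient of $x^{n/2+\nu}$ and $a$ is the coefficient of $x^{n/2-\nu}$, or of $x^{n/2}\log x$ if $\nu=0$. The data at $Y_-$ can be prescribed freely and determine $u$. Taking them to the data at $Y_+$ gives the scattering operator of Vasy \cite{V},
\[
S:C^\infty(Y_-)^2\longrightarrow C^\infty(Y_+)^2 .
\]

We call $y\in Y_-$ a \emph{refocusing point} if any two light rays leaving $y$ in opposite directions arrive at the same point of $Y_+$ from opposite directions. The set of such points is closed. For two pairs $(g_j,V_j)$ with the same $m$, and a connected open set $\cO\subset Y_-$, our hypothesis is
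\begin{itemize}
\item[(H)] $S_1=S_2$ on data supported in $\cO$, and the points which are not refocusing for $g_1$ are dense in $\cO$.
\end{itemize}
No condition is placed on the light rays of $g_2$, and conjugate points are allowed. The main result, proved in section \ref{diff}, is

\begin{thm}\label{main}
Assume {\rm(H)}. After multiplying the defining function of $g_2$ by a constant which does not alter $S_2$, we have $h_1(0)=h_2(0)=:h_0$ on $\cO$. Suppose further that, over $\cO$ and for some $k\geq1$,
\begin{equation}\label{orderk}
h_2-h_1=x^kK+O(x^{k+1}),\qquad V_2-V_1=x^kW+O(x^{k+1}),
\end{equation}
and let $T=\tr_{h_0}K$. Then on $\cO$
\begin{equation}\label{rel}
\frac{k(k^2-4\nu^2)}{4(k+1)}\,K+\Bigl(W+\frac{k(n-k)}4\,T\Bigr)h_0=0 .
\end{equation}
If $k=2\nu$, then $K=0$ and $W=0$.
\end{thm}

Induction on $k$ gives the inverse results. We say that $m$ is \emph{exceptional} if
\[
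4m^2=(n-1)k(k-n)\quad\text{for some integer }k>n.
\]
The mass $m=0$ is not exceptional. The case $k=n+1$ is the conformal mass.

\begin{cor}\label{metric}
Assume {\rm(H)} and $V_1=V_2=0$. There are a diffeomorphism $\psi$ between neighbourhoods of $Y_-$, equal to the identity on $Y_-$, and a function $\varphi\in x^{n+1}C^\infty(M)$, such that $\psi^*(e^{2\varphi}g_2)-g_1$ vanishes to infinite order on $\cO$. If $m$ is not exceptional, we may take $\varphi=0$.
\end{cor}

\begin{cor}\label{potential}
Assume {\rm(H)} and $g_1=g_2$, with the same defining function. Then, for any $m$, $V_1-V_2$ vanishes to infinite order on $\cO$.
\end{cor}

\begin{cor}\label{analytic}
Let $V_1=V_2=0$, let $m$ not be exceptional, and let the $\hat g_j$ and their defining functions be real analytic on $M$. If $S_1=S_2$ and some point is not refocusing for $g_1$, then $g_1$ and $g_2$ are isometric.
\end{cor}

For most $Y$ the geometric part of (H) holds automatically. In section \ref{refoc} we prove

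\begin{thm}\label{topology}
If there is a refocusing point, then $\pi_1(Y)$ is finite and the integral cohomology ring of the universal cover of $Y$ is generated by one element.
\end{thm}

In de Sitter space itself every point is refocusing. The examples of section \ref{examples} show that neither this condition nor the analyticity in Corollary \ref{analytic} can simply be dropped.

\begin{thm}\label{sharp}
{\rm(i)} On de Sitter space with $n=7$ and $m^2=10$ there is an analytic potential, vanishing to exactly second order at $\p M$, with the same scattering operator as $V=0$.

{\rm(ii)} For all $n\geq2$ and $m>0$ there are two non-isometric asymptotically de Sitter metrics, without refocusing points, which have the same scattering operator for $V=0$.
\end{thm}

The field equations can take the place of analyticity. In section \ref{einst} we obtain

\begin{thm}\label{einstein}
Let $n\geq3$, $\operatorname{Ric}(g_j)=ng_j$ and $V_j=0$, and suppose that $S_1=S_2$ for one mass $m\geq0$. Then $g_1$ and $g_2$ are isometric in each of the following cases.
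\begin{itemize}
\item[(i)] The points which are not refocusing for $g_1$ are dense in $Y_-$.
\item[(ii)] $n=3$, and $g_1$ is sufficiently close to, but not isometric to, de Sitter space.
\item[(iii)] $n=3$, and both metrics are sufficiently close to de Sitter space.
\end{itemize}
\end{thm}

Closeness refers to the $C^\infty$ topology on pairs $(\hat g,x)$. The vacuum spacetimes in (ii) and (iii) form an infinite dimensional family, by the work of Friedrich \cite{F1,F2}. We do not know whether the hypothesis in (i) can be removed.

The main difficulty is that the equation imposes no relation between $a$ and $b$ at one end. The geometry near $Y_-$ is carried by the relation which holds for solutions of positive frequency, whereas $S$ mixes contributions from both ends and from the unknown interior. However, the positive and negative frequency waves with a given tangential frequency travel along opposite light rays. If these rays do not refocus, $S$ tells the two waves apart. This produces an identity which involves only one end. We analyze it by comparing two operators which agree to order $k$ and evaluating the leading term of the difference on a model problem, a technique used by Joshi and S\'a Barreto \cite{JS} for asymptotically hyperbolic metrics. We work with oscillating solutions and Green's formula, as in Kohn and Vogelius \cite{KV}. This lets us include the masses with $2\nu\in\mathbb Z$, and hence the wave equation.

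The direct problem was studied by Vasy \cite{V}, who showed that $S$ is a Fourier integral operator when $2\nu\notin\mathbb Z$. The inverse problem has been treated for the other two geometries with a conformal boundary and non-zero curvature at infinity. For asymptotically hyperbolic manifolds, the Taylor series was recovered at a fixed energy in \cite{JS}, in analogy with the theorem of Lee and Uhlmann \cite{LU}, and Einstein metrics were treated by Guillarmou and S\'a Barreto \cite{GS}. For asymptotically anti-de Sitter spaces such results are due to Enciso, Uhlmann and Wrochna \cite{EUW}. In both cases the operator acts from a boundary to itself, and its singularity at the diagonal contains the Taylor series.

In the cosmological setting, Schmidt and Floerchinger \cite{SF} recover the scale factor of a homogeneous universe by one-dimensional inverse scattering. We know of no earlier inverse result for Vasy's operator without symmetry. For the related Lorentzian Calder\'on problem, where the boundary is timelike, see \cite{SY,AFO,ORS} and the counterexamples in \cite{OS}.

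\section{The Equation Near Infinity}

The form \eqref{nf} is obtained as in \cite{GL}. One solves the non-characteristic equation $|dx|^2_{x^2g}=-1$ and flows along the gradient of $x$. The collars are analytic if $\hat g$ and the original defining function are.

In local coordinates on $Y_\pm$ let $\ell=\frac14\log\det h$. With $\Delta_h\geq0$,
\begin{equation}\label{P}
P=(x\p_x)^2-nx\p_x+m^2+2x\ell_x\,x\p_x+V+x^2\Delta_{h(x)} .
\end{equation}
Put $r=x^{(1-n)/2}e^{\ell}$ and $\mu=\frac14-\nu^2$. Then $L=x^{-2}rPr^{-1}$ is given by
\begin{equation}\label{L}
\begin{gathered}
L=\p_x^2+\frac{\mu}{x^2}-\p_ih^{ij}\p_j+Q,\\
Q=\frac V{x^2}-\ell_{xx}+\frac{n-1}x\ell_x-\ell_x^2+e^{-\ell}\p_i(h^{ij}\p_je^\ell)\in x^{-1}C^\infty .
\end{gathered}
\end{equation}
Let $\F$ be the Fr\'echet space
\[
\F=\begin{cases}x^{1/2-\nu}C^\infty+x^{1/2+\nu}C^\infty,&2\nu\notin\mathbb Z,\\
x^{1/2-\nu}C^\infty+x^{1/2+\nu}(\log x)\,C^\infty,&2\nu\in\mathbb Z,\end{cases}
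\]
with the quotient topology from $C^\infty\oplus C^\infty$, and let $\mathcal U=x^{(n-1)/2}\F(M)$.

\begin{prop}\label{direct}
The map taking $u$ to $Pu$ and the data of $u$ at $Y_-$ is an isomorphism $\mathcal U\to x\,\mathcal U\oplus C^\infty(Y_-)^2$. The same holds for $Y_+$.
\end{prop}

\begin{proof}
This is essentially contained in \cite{V}, and we recall the argument. The equation $x^2Lw=F\in x\F$ has a unique formal series solution with given data. By Borel's lemma, applied at both ends, we may suppose that $F$ vanishes to infinite order at $\p M$ and that the prescribed data are zero.

The usual energy estimate for $\mathcal E_j\simeq\|w_x\|_{H^j}^2+\|d_yw\|^2_{H^j}+x^{-2}\|w\|^2_{H^j}$ gives
\[
|\mathcal E_j'|\leq(Cx^{-1}+C_j)\,\mathcal E_j+\|Lw\|_{H^j}^2,
\]
with $C$ independent of $j$. It follows that there is at most one solution vanishing to infinite order at $Y_-$. One is obtained by solving with zero Cauchy data at $x=\epsilon$ and letting $\epsilon\to0$, and it continues across $M$.

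Near $Y_+$ the same estimate bounds $w$, $w_x$ and all their tangential derivatives by a fixed power of $x$. Repeated integration of $(x^2\p_x^2+\mu)w=F+x^2(\p_ih^{ij}\p_j-Q)w$ then gives $w\in\F$. The inverse is continuous by the open mapping theorem.
\end{proof}

When $2\nu$ is an integer we need to keep track of the first few coefficients.

\begin{lemma}\label{local}
Let $2\nu$ be a positive integer and $Pu=0$. Write $u^{(j)}$ for the coefficient of $x^{n/2-\nu+j}$ if $j<2\nu$, and $u^{(2\nu)}$ for that of $x^{n/2+\nu}\log x$. Then $u^{(j)}=D_ja$, where $D_j$ is a differential operator of order at most $2\lfloor j/2\rfloor$. Under \eqref{orderk}, the operators $D_j$ for $P_1$ and $P_2$ agree over $\cO$ if $j<k$, and otherwise differ by an operator of order at most $2\lfloor(j-k)/2\rfloor$.
\end{lemma}

\begin{proof}
By \eqref{P}, for $j\geq1$ a non-zero multiple of $u^{(j)}$ is a sum of terms of two kinds. The first are functions times $u^{(j-i)}$, with $i\geq1$. The second are second order operators applied to $u^{(j-i)}$, with $i\geq2$. For $P_1$ and $P_2$ the functions agree when $i<k$, and the second order operators agree when $i<k+2$. Both claims follow by induction.
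\end{proof}

For solutions $u,v$, with $w=ru$ and $z=rv$, the bilinear form
\[
\omega(u,v)=\int_{\{x=c\}}(w_xz-wz_x)\,dy
\]
is the flux of a divergence free vector field. It is therefore independent of $c$, and its values at the two ends agree up to sign. We write $\CT$ for the constant term of an expansion in $x$ and $\log x$. Taking the constant term of $\omega$ gives, for data $d=(a,b)$ and $d'=(a',b')$,
\begin{equation}\label{omega}
\omega(u,v)=\int_{Y_\pm}\bigl([d,d']+(Da)a'\bigr)\,d\mathrm{vol}_{h(0)},\qquad[d,d']=c_\nu(ba'-ab').
\end{equation}
Here $c_\nu=2\nu$ for $\nu\ne0$, $c_0=-1$, and $D=0$ unless $2\nu$ is a positive integer. In that case $D$ is differential, of order at most $2\lfloor\nu\rfloor$ by Lemma \ref{local}. Since $D$ is skew, its order is in fact at most $2\nu-1$.

The model equation is $\W''+(1+\mu s^{-2})\W=0$. We use the solution
\[
\W(s)=(-2is/\pi)^{1/2}K_\nu(-is).
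\]
It lies in $\F$ near $0$, and $e^{-is}\W$ is a symbol of order zero tending to $1$ at infinity. For $\kappa>0$ let $e(\kappa),e^*(\kappa)\in\mathbb C^2$ be the data of $x^{(n-1)/2}\W(\kappa x)$ and of its complex conjugate.

\begin{lemma}\label{model}
For $\kappa_1,\kappa_2>0$ we have $[e(\kappa_1),e^*(\kappa_2)]\neq0$. If $[e(\kappa_1),e(\kappa_2)]=0$, then $\kappa_1=\kappa_2$ when $\nu$ is real, and $(\kappa_1/\kappa_2)^{2\nu}=1$ otherwise.
\end{lemma}

\begin{proof}
Conjugation acts on data by $(a,b)^*=(\bar a,\bar b)$ for real $\nu$, and by $(a,b)^*=(\bar b,\bar a)$ otherwise. The Hermitian form $[d,d'^*]/2i$ has signature $(1,1)$. Evaluating the Wronskian at $0$ and at infinity gives $[e(\kappa),e^*(\kappa)]=2i\kappa$. So each $e(\kappa)$ is a positive vector, and two positive vectors cannot be orthogonal.

For the second claim, consider the ratio $b/a$ for $e(\kappa)$. If $\nu>0$, then $|a|^2$ is proportional to $\kappa^{1-2\nu}$, so the Wronskian shows that $\operatorname{Im}(b/a)$ is a non-zero multiple of $\kappa^{2\nu}$. If $\nu=0$, the ratio is $\log\kappa$ plus a constant. If $\nu$ is not real, it is a non-zero multiple of $\kappa^{2\nu}$.
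\end{proof}

\section{Constructing Solutions of Positive Frequency}

A family depending on $\la\geq1$ is called \emph{negligible} in a Fr\'echet space if each of its seminorms is $O(\la^{-\infty})$. We work in a coordinate chart on either boundary component. For $\eta\in\mathbb R^n\setminus0$ let $\kappa(y)=|\eta|_{h(0,y)}$, and let $\phi$ solve
\[
\phi_x=|d_y\phi|_{h(x)},\qquad\phi(0,y)=y\cdot\eta .
\]

\begin{prop}\label{quasi}
Let $f$, which may depend on $\la$, be bounded in $C_c^\infty$. There are $x_0>0$ and solutions $U(f,\eta)\in\mathcal U$ of $PU=0$ such that, for $x\leq x_0$, $rU$ differs by a negligible element of $\F$ from a function $w=e^{i\la\phi}A$ with the following properties. Put $X=\la x$.
\begin{itemize}
\item[(i)] $A$ is supported on the rays of $\phi$ which start in $\operatorname{supp}f$.
\item[(ii)] Each $(X\p_X)^j\p_y^\alpha A$ is bounded, uniformly in $\la$, for $1\leq X\leq\la x_0$.
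\item[(iii)] On bounded intervals of $X$, $e^{-i\la y\cdot\eta}w=f\,\W(\kappa X)+O(\la^{-1/2})$ in the space $\F$ of the variables $(X,y)$.
\end{itemize}
The estimates are locally uniform in $\eta$. The solution is linear in $f$ modulo negligible terms, and its data are supported in $\operatorname{supp}f$.
\end{prop}

\begin{proof}
We have $e^{-i\la\phi}Le^{i\la\phi}=L+2i\la(Z+Z_0)$, where $Z=\phi_x\p_x-h^{ij}\phi_i\p_j$ and $Z_0$ is a smooth function. Solve
\[
(Z+Z_0)\vartheta=0,\qquad Zy'=0,\qquad Zx'=\phi_x^2,
\]
with $\vartheta=1$, $y'=y$ and $x'=0$ at the boundary. Then $x'=\kappa x+O(x^2)$, and $Z=\phi_x^2\p_{x'}$ in the coordinates $(x',y')$. With $s=\la x'$ we find
\[
\frac{x'^2}{\phi_x^2}(\vartheta e^{i\la\phi})^{-1}L\,\vartheta e^{i\la\phi}=N+x'B,\qquad N=s^2\p_s^2+2is^2\p_s+\mu .
\]
Here $B$ is a second order polynomial in $x'\p_{x'}=s\p_s$ and $\p_{y'}$, whose coefficients are smooth in $(x',y')$ and independent of $\la$. We cut these coefficients off outside a small interval of $x'$.

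Let $\F^p$ consist of the functions of $(s,y')$, supported in a fixed compact set of $y'$, which are in $\F$ near $s=0$ and are symbols of order $p$ as $s\to\infty$. We claim that $N:\F^{-1/2}\to s\F^{-1/2}$ is an isomorphism. Put $H=e^{-is}\W$. The homogeneous solutions are spanned by $H$ and $e^{-2is}\bar H$, and no non-zero combination decays, so $N$ is injective. For $s^2G\in s\F^{-1/2}$, a solution of $NA=s^2G$ is
\[
A(s)=\frac{\bar H(s)}{2i}\int_s^\infty e^{2i(s'-s)}(HG)(s')\,ds'-\frac{H(s)}{2i}\int_s^\infty(\bar HG)(s')\,ds'.
\]
Since $G$ has order $-3/2$, the second term has order $-1/2$, and integration by parts shows that the first has order $-3/2$. Near $0$ we have $A\in\F$ by the method of Frobenius. This proves the claim.

The operators $\la^{1/2}x'B:\F^0\to s\F^{-1/2}$ are equicontinuous. To see this, write $\la^{1/2}x'$ as $\la^{-1/2}s$ for $s\leq1$, and as $s^{1/2}x'^{1/2}$ for $s\geq1$. Hence the $j$-th term of
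\[
\sum_{j\geq0}(-N^{-1}x'B)^j\bigl(f(y')H(s)\bigr)
\]
is $O(\la^{-j/2})$ in $\F^0$. Let $A$ be $\vartheta$ times an asymptotic sum of this series. Then (i)--(iii) hold.

Returning from $s$ to $x$ costs a power of $\la$ in each seminorm, so $x^2Lw$ is negligible in $x\F$ near the boundary. By Proposition \ref{direct} this error is removed there by a negligible correction with zero data. The resulting solution extends to $M$.
\end{proof}

Let $\Lambda=\operatorname{diag}(\la^{1/2-\nu},\la^{1/2+\nu})$. Rescaling gives $e(\la\kappa)=\Lambda(e(\kappa)+e'(\kappa)\log\la)$, where the first component of $e'$ is zero, and $e'=0$ if $2\nu\notin\mathbb Z$. By (iii) the data of $U(f,\eta)$ are
\begin{equation}\label{data}
e^{i\la y\cdot\eta}\,\Lambda\Bigl(e^{-\ell(0,y)}f\,\bigl(e(\kappa)+e'(\kappa)\log\la\bigr)+O(\la^{-1/3})\Bigr),
\end{equation}
with the error measured in $C_c^\infty$.

\begin{lemma}\label{span}
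If $d\in(C_c^\infty)^2$, the solution with data $e^{i\la y\cdot\eta}d$ is, modulo a negligible term, of the form $\la^p\bigl(U(f_+,\eta)+\overline{U(\bar f_-,-\eta)}\bigr)$. Here $p$ is fixed, and the $f_\pm$ are bounded in $C_c^\infty$ and supported in $\operatorname{supp}d$.
\end{lemma}

\begin{proof}
By \eqref{data}, after removing $e^{i\la y\cdot\eta}\Lambda$, the data depend on $(f_+,f_-)$ through a $2\times2$ matrix and an error $O(\la^{-1/3})$. The matrix is $O(\log\la)$. Its determinant is non-zero and independent of $\la$, because $[e(\la\kappa),e^*(\la\kappa)]=2i\la\kappa$. We may therefore solve iteratively, gaining $\la^{-1/4}$ at each step, sum asymptotically, and apply Proposition \ref{direct}.
\end{proof}

\section{Light Rays and the Scattering Operator}

For $(y,\eta)\in T^*Y_-\setminus0$, follow the bicharacteristic of $\hat g$ through $\eta+|\eta|\,dx$ to $Y_+$, and restrict the final covector to $TY_+$. Modulo positive scalars this defines a map
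\[
\beta:S^*Y_-\longrightarrow S^*Y_+ .
\]
A point $y$ is refocusing exactly when $\beta(y,-\eta)=-\beta(y,\eta)$ for all $\eta$.

We say that a family $u_\la$ is \emph{concentrated} in a closed cone $\Gamma$ if, for every $j$, the family $\la^ju_\la$ is bounded in H\"ormander's space $\mathcal D'_\Gamma$. We use three standard facts, see \cite[\S\S8.2, 26.1]{Ho}.
\begin{itemize}
\item[(a)] If $A$ is bounded in $C^\infty_c$ and $d\phi\neq0$, then $e^{i\la\phi}A$ is concentrated in the cone generated by $d\phi$ over $\operatorname{supp}A$. If $u_\la$ is concentrated in a disjoint cone, then $\int u_\la e^{-i\tau\phi}A=O(\la^{-\infty}\tau^{-\infty})$ for $\tau\geq1$.
\item[(b)] For solutions of $Pu_\la=0$, concentration near a Cauchy surface propagates along bicharacteristics in the interior of $M$.
\item[(c)] If two families on $Y_+$ are concentrated in $\Gamma$ and $-\Gamma'$, with $\Gamma\cap\Gamma'=\emptyset$, then the integral of their product is negligible.
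\end{itemize}

\begin{lemma}\label{far}
If $U(f,\eta)$ is constructed at $Y_-$, its data at $Y_+$ are concentrated in the cone $\Gamma_+$ over $\beta(\operatorname{supp}f\times\{\eta\})$.
\end{lemma}

\begin{proof}
By (a) and (b), $u_\la=U(f,\eta)$ is concentrated in the interior on the cone $\Gamma$ of bicharacteristics which start at $\eta+|\eta|\,dx$ over $\operatorname{supp}f$. Let $(a,b)$ be its data at $Y_+$. For a fixed solution $v$, $\omega(u_\la,v)$ is negligible. So by \eqref{omega} each family $\la^j(a,b)$ is bounded in $\mathcal D'$.

Let $(y_1,\xi_1)\notin\Gamma_+$, let $d$ be supported near $y_1$, and let $\xi$ be near $\xi_1$. Let $v_\tau$ be the solution with data $e^{i\tau y\cdot\xi}d$ at $Y_+$. By Lemma \ref{span}, near a slice $\{x=c\}$ it is a sum of two oscillating terms and a negligible one. The phases of these terms generate the two bicharacteristics ending over $(y,\xi)$, $y\in\operatorname{supp}d$, and neither meets $\Gamma$. Averaging over $c$ and using (a), we get
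\[
\omega(u_\la,\bar v_\tau)=O(\la^{-\infty}\tau^{-\infty}),
\]
uniformly in $\xi$. By \eqref{omega}, the choice $d=(0,\chi)$ gives the required decay of the localized Fourier transform of $a$. The choice $d=(\chi,0)$ gives it for $c_\nu b+Da$, and so for $b$. When $\nu$ is not real the two choices are interchanged.
\end{proof}

Assume (H) from now on. We call $(y,\eta)$, with $y\in\cO$, \emph{good} if $\beta_1(y,-\eta)\neq-\beta_1(y,\eta)$. The good pairs form an open set whose projection is dense in $\cO$. For real $f\in C_c^\infty(\cO)$, let $u_1=U_1(f,\eta)$, and let $u_2$ be the solution of $P_2u_2=0$ with the same data at $Y_-$. By (H), $u_1$ and $u_2$ also have the same data at $Y_+$.

\begin{prop}\label{separate}
The first assertion of Theorem \ref{main} holds. Moreover, if $(y_0,\eta)$ is good and $f$ is supported close enough to $y_0$, then
\begin{equation}\label{key}
\omega_2\bigl(u_2,U_2(f,-\eta)\bigr)=O(\la^{-\infty}).
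\end{equation}
\end{prop}

\begin{proof}
Let $v$ be $\overline{U_2(f,\eta)}$ or $U_2(f,-\eta)$, and put $\kappa_j=|\eta|_{h_j(0)}$. We evaluate $\omega_2(u_2,v)$ at $Y_-$ using \eqref{omega} and \eqref{data}. The term containing $D$ is $O(1)$, and so
\begin{equation}\label{lead}
\la^{-1}\omega_2(u_2,v)=\int f^2e^{\ell_2-\ell_1}\,(p_0+p_1\log\la)\,dy+o(1).
\end{equation}
Here $p_0,p_1$ are smooth functions of $y$. For the first choice of $v$ we have $p_0=[e(\kappa_1),e^*(\kappa_2)]$, and for the second $p_0=[e(\kappa_1),e(\kappa_2)]$. If the left side is negligible for all $f$ supported near $y_0$, then $p_0(y_0)=0$.

Suppose that $\beta_1(y_0,\eta)\neq\beta_2(y_0,\eta)$ for some $y_0\in\cO$. Take the first choice of $v$ and evaluate $\omega_2(u_2,v)$ at $Y_+$. By Lemma \ref{far} and (c), it is negligible when $f$ is supported near $y_0$. Thus $p_0(y_0)=0$, contrary to Lemma \ref{model}. Hence $\beta_1=\beta_2$ over $\cO$.

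At a good pair we now have $\beta_1(y_0,\eta)\neq-\beta_2(y_0,-\eta)$. The same evaluation at $Y_+$, with the second choice of $v$, proves \eqref{key}.

It follows from \eqref{lead} that $[e(\kappa_1),e(\kappa_2)]=0$ at every good pair. By Lemma \ref{model}, $\kappa_1/\kappa_2$ then lies in a discrete set, which is $\{1\}$ for real $\nu$. A quadratic form is determined by its values on an open set. By continuity and connectedness, $h_2(0)=c^2h_1(0)$ on $\cO$ for one constant $c$ in that discrete set. Replacing the defining function $x$ of $g_2$ by $x/c$ multiplies $a$ and $b$, at both ends, by the same number $c^{n/2-\nu}=c^{n/2+\nu}$. This leaves $S_2$ unchanged.
\end{proof}

\section{The Leading Term of the Difference}\label{diff}

It remains to extract \eqref{rel} from \eqref{key}. The constants come from the integral
\[
J(p)=\int_0^\infty s^{p-2}\,\W(s)^2\,ds,
\]
taken as an oscillatory integral at infinity and continued meromorphically from large $\operatorname{Re}p$. Rotating to the imaginary axis and using \cite[6.576.4]{GR}, we find
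\[
J(p)=\frac{2^{p-2}e^{i\pi(p-1)/2}}{\pi}\,\frac{\Gamma(\frac p2)^2\,\Gamma(\frac p2+\nu)\,\Gamma(\frac p2-\nu)}{\Gamma(p)} .
\]
In particular
\begin{equation}\label{rec}
J(p+2)=-\frac{p(p^2-4\nu^2)}{4(p+1)}\,J(p).
\end{equation}
At an integer $k\geq1$, $J$ has a simple pole if $2\nu-k\in\{0,2,4,\dots\}$. Otherwise $J(k)$ is finite and non-zero. If $\nu>0$, then $\W=\gamma s^{1/2-\nu}+\cdots$ with $\gamma\neq0$, and the residue of $J$ at $2\nu$ is $\gamma^2$.

We identify the two collars of $Y_-$ and assume \eqref{orderk}. Put $E=W+\frac14k(n-k)T$. Since $\ell_2-\ell_1=\frac14x^kT+O(x^{k+1})$, formula \eqref{L} gives, over $\cO$,
\begin{equation}\label{LL}
L_2-L_1=\p_i\bigl(x^kK^{ij}+O(x^{k+1})\bigr)\p_j+x^{k-2}\bigl(E+O(x)\bigr),
\end{equation}
where indices are raised with $h_0$.

Fix a good pair $(y_0,\eta)$ and $f$ as in Proposition \ref{separate}. Let $w$ and $z$ be the functions which Proposition \ref{quasi} associates to $U_1(f,\eta)$ and $U_2(f,-\eta)$. We take $x_0$ so small that their supports lie over $\cO$. Set $\hat\eta=\eta/\kappa$ and
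\[
\Omega(x)=\int(w_xz-wz_x)\,dy,\qquad\Theta(p)=E\,J(p)-K(\hat\eta,\hat\eta)\,J(p+2).
\]
We shall compute $\CT\Omega$ in two ways.

\begin{lemma}\label{first}
Let $\rho=\int f^2\kappa^{1-k}\operatorname{Res}_{p=k}\Theta\,dy$. Then
\[
-\la^{k-1}\CT\Omega=C-\rho\log\la+o(1)
\]
for a constant $C$. If $\Theta$ is regular at $k$ for all $y\in\operatorname{supp}f$, then $C=\int f^2\kappa^{1-k}\Theta(k)\,dy$.
\end{lemma}

\begin{proof}
The tangential part of $L_2$ is symmetric, and $L_1w$ and $L_2z$ are negligible. So $\Omega'=\int((L_2-L_1)w)z\,dy$ up to a negligible term. The product $wz$ has phase $\la\Phi$, where $\Phi(0,y)=0$ and $\Phi_x>0$. Hence, if $\chi\in C_c^\infty([0,x_0))$ equals $1$ near $0$, then $\int\chi'\Omega\,dx$ is negligible. Therefore, modulo $O(\la^{-\infty})$, $-\CT\Omega$ is the constant term as $\epsilon\to0$ of
\[
\int_{x>\epsilon}\chi\,((L_2-L_1)w)z\,dx\,dy=\la^{1-k}\int_{X>\la\epsilon}G_\la(X,y)\,dX\,dy ,
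\]
where $G_\la$ is $\la^{k-2}$ times the first integrand. By \eqref{LL} and Proposition \ref{quasi}(iii), on bounded intervals of $X$,
\[
G_\la=f^2\bigl(EX^{k-2}-K(\eta,\eta)X^k\bigr)\W(\kappa X)^2+O(\la^{-1/2}).
\]
The error consists of products of elements of $X^{k-2}\F$ and $\F$.

We split the integral with a fixed cutoff in $X$. For $X\geq1$, Proposition \ref{quasi}(ii) shows that $G_\la$ is $e^{i\la\Phi}$ times a symbol of order $k$, uniformly in $\la$. Also $\p_X(\la\Phi)=\Phi_x$ is uniformly an elliptic symbol of order zero. After $k+2$ integrations by parts, dominated convergence shows that this part tends to the oscillatory integral of $\lim G_\la$.

Near $X=0$, logarithms occur in $G_\la$ only with non-negative powers of $X$. The constant term in $\epsilon$ is thus the Hadamard finite part in $X$, minus $\log\la$ times the coefficient of $X^{-1}$ in $\int G_\la\,dy$. The finite part converges as $\la\to\infty$, and the coefficient is $\rho+O(\la^{-1/2})$. In the absence of a pole the finite part agrees with the meromorphic continuation, and the substitution $s=\kappa X$ gives the value of $C$.
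\end{proof}

\begin{lemma}\label{second}
We have $\CT\Omega=O(\la^{1-k})$ if $2\nu-k\in\{0,2,4,\dots\}$, and $\CT\Omega=O(\la^{-k})$ otherwise. If $k=2\nu$ and $E=0$ on $\cO$, then
\[
-\la^{k-1}\CT\Omega=\frac{k\gamma^2}4\int f^2\kappa^{1-k}\,T\,dy+o(1).
\]
\end{lemma}

\begin{proof}
Put $q=r_1u_1-r_2u_2$. By Proposition \ref{direct}, each seminorm of $u_2$ is polynomially bounded in $\la$. So \eqref{key} gives
\[
\CT\Omega=\CT\int(q_xz-qz_x)\,dy+O(\la^{-\infty}).
\]
The solutions $u_1$ and $u_2$ have the same data. If $2\nu$ is not a positive integer, this means that $q\in x\F$, and then the integral has no constant term.

Let $2\nu$ be a positive integer. For $j\leq2\nu$, consider the coefficients in $q$ of $x^{1/2-\nu+j}$, including that of $x^{1/2+\nu}\log x$ when $j=2\nu$. We apply Lemma \ref{local}, together with $r_2/r_1=1+O(x^k)$. These coefficients vanish for $j<k$. Otherwise they are obtained from $a$ by differential operators of order at most $2\lfloor(j-k)/2\rfloor$.

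In the constant term they are multiplied by the coefficient of $x^{1/2+\nu-j}$ in $z$. This is obtained from the leading coefficient of $z$ by an operator of order at most $2\lfloor(2\nu-j)/2\rfloor$. By \eqref{data}, both leading coefficients are $e^{\pm i\la y\cdot\eta}O(\la^{1/2-\nu})$. So the constant term vanishes if $k>2\nu$, and is otherwise
\[
O\bigl(\la^{1-2\nu+2\lfloor(2\nu-k)/2\rfloor}\bigr).
\]
This proves the first assertion.

Finally let $k=2\nu$ and $E=0$. By \eqref{LL}, $L_2q=(L_2-L_1)r_1u_1=O(x^{\nu-1/2})$ over $\cO$. A term $x^{1/2+\nu}\log x$ in $q$ would contribute a non-zero multiple of $x^{\nu-3/2}$, so there is none. Write $w_0,z_0$ for the coefficients of $x^{1/2-\nu}$ in $w,z$. From $q=r_1(u_1-u_2)+(r_1-r_2)u_2$ we see that the leading term of $q$ is $-\frac14Tw_0x^{1/2+\nu}$. The constant term is therefore $-\frac k4\int Tw_0z_0\,dy$, and $w_0z_0=\la^{1-k}(\gamma^2f^2\kappa^{1-k}+o(1))$.
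\end{proof}

We can now complete the proof of Theorem \ref{main}.

\begin{proof}
Compare Lemmas \ref{first} and \ref{second}, and let $f$ vary. At $(y_0,\eta)$ we obtain $\Theta(k)=0$ if $J$ is regular at $k$, and $\operatorname{Res}_{p=k}\Theta=0$ if it is not. In both cases \eqref{rec} gives
\[
E+\frac{k(k^2-4\nu^2)}{4(k+1)}K(\hat\eta,\hat\eta)=0 .
\]
This holds for an open set of $\eta$ at a dense set of points of $\cO$, and \eqref{rel} follows.

If $k=2\nu$, then \eqref{rel} says that $E=0$ on $\cO$. So $\Theta$ is regular at $k$, and by \eqref{rec}
\[
\Theta(k)=\frac{k^2\gamma^2}{2(k+1)}K(\hat\eta,\hat\eta).
\]
The last assertions of the two lemmas now give $2kK=(k+1)Th_0$. Since $n(k+1)>2k$, taking the trace shows that $T=0$. Hence $K=0$ and $W=0$.
\end{proof}

Corollary \ref{potential} follows at once by induction on $k$. We next prove Corollary \ref{metric}.

\begin{proof}
Suppose that \eqref{orderk} holds with $W=0$. If $k=2\nu$, then $K=0$. Otherwise \eqref{rel} shows that $K=\frac1nTh_0$, and substituting $4\nu^2=n^2-4m^2$ gives
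\[
\bigl(4m^2-(n-1)k(k-n)\bigr)T=0 .
\]
For $k\leq n$ the factor is non-zero, except when $k=n$ and $m=0$, and then $k=2\nu$. So for every $m$
\begin{equation}\label{ordern}
h_2-h_1=O(x^{n+1})\quad\text{over }\cO.
\end{equation}
If $m$ is not exceptional the induction continues indefinitely, and we take for $\psi$ the identification of the two collars.

For an exceptional mass we use conformal changes. Given $\varphi$, we have
\[
e^{-(n+3)\varphi/2}P_2\,e^{(n-1)\varphi/2}=-\operatorname{div}_{\tilde g}\operatorname{grad}_{\tilde g}+m^2+\tilde V,\qquad\tilde g=e^{2\varphi}g_2 .
\]
Let $\varphi$ be supported near $Y_-$ and equal to $\varphi_0(y)x^k$ there, with $k>n$. Then $\tilde V-V_2=O(x^k)$, and the normal coordinates of $\tilde g$ are
\[
\tilde x=x\bigl(1+\varphi_0x^k/k+O(x^{k+1})\bigr),\qquad\tilde y=y+O(x^{k+1}).
\]
As $k>2\operatorname{Re}\nu$, the data of solutions are unchanged, and so is $S_2$. On the other hand $K$ changes by $2(1+1/k)\varphi_0h_0$.

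At each order $k>n$, $K$ is a multiple of $h_0$ by \eqref{rel}, so we can choose $\varphi_0$ to make $K=0$. Then \eqref{rel}, applied to the new pair, gives $W=0$, and the induction continues. Borel's lemma sums the successive conformal factors.
\end{proof}

Finally we prove Corollary \ref{analytic}.

\begin{proof}
Hypothesis (H) holds on some open set. By Corollary \ref{metric} and analyticity, the identification $\psi$ of the collars of $Y_-$ is an isometry.

Both metrics are null geodesically complete, since an affine parameter for $g$ is the integral of $x^{-2}$ with respect to one for $\hat g$. Choose a basis of null vectors at an interior point $p$. Send $(s_0,\dots,s_n)$ to the endpoint of the broken geodesic which follows their parallel transports in turn, for parameters $s_0,\dots,s_n$. This map is analytic on all of $\mathbb R^{n+1}$ and is a chart near $0$.

A germ of an isometry at $p$ intertwines such maps for $g_1$ and $g_2$. It therefore extends to a neighbourhood of $p$ which does not depend on the germ and whose size is locally uniform in $p$. So $\psi$ continues along every path. The collar carries the fundamental group of $M$, so the continuation is single valued. The same applies to $\psi^{-1}$, and the two continuations are inverse to each other by analyticity.
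\end{proof}

\section{Warped Product Examples}\label{examples}

In this section we prove Theorem \ref{sharp}. We use metrics
\[
g=\alpha(t)^2(-dt^2+g_{\mathbb S^n}),\qquad0<t<t_1 .
\]

For (i), take $\alpha=1/\sin t$, $t_1=\pi$, $n=7$ and $m^2=10$, so that $\nu=3/2$. The coordinate in \eqref{nf} is $x=2\tan(t/2)$ at one end, and its reflection at the other. Let $V=V(t)$, and let $u$ be $(\sin t)^3w(t)$ times a spherical harmonic of degree $l$. With $j=l+3$, the equation becomes
\[
w''+\Bigl(j^2+\frac{V-2}{\sin^2t}\Bigr)w=0 .
\]
We compare
\[
V_1=0,\qquad V_2=2\sin^2t\,\bigl(\log(2+\cos2t)\bigr)''=-\tfrac83t^2+O(t^4).
\]
In both cases the equation is $w''+(j^2+2(\log\theta)'')w=0$. For $V_1$ we have $\theta=\sin t$. For $V_2$ we have $\theta=\sin t\,(2+\cos2t)$, which up to sign is the Wronskian $\operatorname{Wr}(\cos t,\cos2t)$. By Crum's formula \cite{Cr}, since $j\geq3$, the solutions are respectively
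\[
\frac{\operatorname{Wr}(\sin t,F)}{\theta}\quad\text{and}\quad\frac{\operatorname{Wr}(\cos t,\cos2t,F)}{\theta},\qquad F\in\operatorname{span}(\cos jt,\sin jt).
\]

So in each case there is a basis of one odd and one even meromorphic solution, both satisfying $w(t+\pi)=(-1)^jw(t)$. The data $a,b$ are the coefficients of $x^2$ and $x^5$ in $u$, and $x$ is odd in $t$. Hence the odd solution has $b=0$ and the even one has $a=0$. Since $w(\pi-t)=(-1)^jw(-t)$, we get
\[
S(a,b)=(-1)^j(-a,b)
\]
for both potentials. This proves (i).

For (ii), choose $t_1\notin\pi\mathbb Z$. Let $\alpha$ equal $1/\sin t$ near $0$, $1/\sin(t_1-t)$ near $t_1$, and the constant $(n-1)/2m$ on some interval. On that interval the equation is
\[
u_{tt}+\bigl(\Delta_{\mathbb S^n}+(n-1)^2/4\bigr)u=0,
\]
all of whose solutions have period $4\pi$. Lengthening the interval by $4\pi$ therefore does not change $S$. It does change the number of conjugate points on a light ray, so the two metrics are not isometric. Opposite rays end at the same point only if the total conformal time lies in $\pi\mathbb Z$, so neither metric has a refocusing point.

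\section{Refocusing}\label{refoc}

We first prove Theorem \ref{topology}. We use the Bott--Samelson theorem of Dahinden \cite{D}, which completes work of Frauenfelder, Labrousse and Schlenk. It states that if $Y$ is closed and connected, $\dim Y\geq2$, and a fibre of $S^*Y$ is joined to itself by a positive Legendrian isotopy, then the conclusion of Theorem \ref{topology} holds. The relation between light cones and such isotopies is due to Chernov and Nemirovski \cite{CN}. Bauermeister \cite{B} applied it to spacetimes in which all the rays from one point pass through another.

\begin{proof}
Trivialize $M$ along the gradient of $t$, so that $\p_t$ is timelike. Take the null covectors $\zeta$ used to define $\beta(y,\cdot)$ and restrict them to the slice at time $t$. This gives a Legendrian isotopy $\mathcal L_t\subset S^*Y$ with $\mathcal L_0=S_y^*Y$.

Since $\zeta$ annihilates the tangent of its ray, the contact form takes the value $-\zeta(\p_t)$ on the velocity of the isotopy. This is non-zero and of constant sign. The isotopy $-\mathcal L_{1-t}$ has the same sign. If $y$ is refocusing, then $-\mathcal L_1=\mathcal L_1$, so the two isotopies can be concatenated.

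Near the junction they consist of $1$-jets of functions on $\mathcal L_1$ whose $t$-derivatives have a fixed sign, so the corner can be smoothed. Reversing the direction if necessary, we obtain a positive isotopy from $S^*_yY$ to itself.
\end{proof}

Near de Sitter space the Einstein equations exclude refocusing for a different reason. A \emph{null line} is an inextendible achronal null geodesic.

\begin{prop}\label{nullline}
Let $n=3$, and suppose that $\operatorname{Ric}(g)$ is non-negative on null vectors. If $g$ is sufficiently close to de Sitter space and has a refocusing point, then it contains a null line.
\end{prop}

\begin{proof}
We write $\epsilon$ for quantities which tend to zero as $(\hat g,x)$ tends to $(-dt^2+g_{\mathbb S^3},\sin t)$ on $[0,\pi]\times\mathbb S^3$. Let $y$ be refocusing, and consider a ray from $y$ with $\hat g$-affine parameter $\tau\in[0,\tau_1]$, where $\tau_1$ is close to $\pi$. In a parallel orthonormal frame of the screen bundle, let $A_\pm$ be the Jacobi tensors with
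\[
A_-(0)=0,\quad A_-'(0)=I,\qquad A_+(\tau_1)=0,\quad A_+'(\tau_1)=-I.
\]
Both are $C^1$ close to $(\sin\tau)I$. The matrices $B_\pm=A_\pm'A_\pm^{-1}$ are symmetric.

The corresponding Jacobi tensors of $g$ are $A_\pm/x$. By the Raychaudhuri equation, $\det(A_-/x)^{1/2}$ is a concave function of the $g$-affine parameter for $\tau\leq\pi/2$. It has a finite limit as that parameter tends to $-\infty$, so it is non-increasing. In the same way $\det(A_+/x)^{1/2}$ is non-decreasing for $\tau\geq\pi/2$. Hence $\tr(B_--B_+)\leq0$ at $\tau=\pi/2$. Constancy of the Wronskian gives
\[
A_-(\tau_1)=A_+^{T}(B_--B_+)A_-\big|_{\tau=\pi/2},
\]
and therefore
\begin{equation}\label{trace}
\tr A_-(\tau_1)\leq\epsilon\,|A_-(\tau_1)| .
\end{equation}

Use normal coordinates for the round metric on $Y_+$, centred at the antipode of $y$. The rays from $y$ can be parametrized by their arrival codirection $\xi\in\mathbb S^2$. Let $p(\xi)$ be the arrival point. Then $\xi\cdot dp=0$, so with $\sigma=p\cdot\xi$,
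\[
R:=dp=\nabla^2\sigma+\sigma I .
\]
The differential of $p$ with respect to the initial direction is $A_-(\tau_1)$, and that of $\xi$ is close to $-I$. So \eqref{trace} gives $\tr R\geq-\epsilon|R|$.

Refocusing means that $p(-\xi)=p(\xi)$, and so $R(-\xi)=-R(\xi)$. Hence $|\tr R|\leq\epsilon|R|$ everywhere. On the other hand, for a normalized spherical harmonic $\sigma$ with eigenvalue $\varsigma\in\{0,2,6,\dots\}$, Bochner's formula gives
\[
\int|R|^2=(\varsigma-1)(\varsigma-2),\qquad\int(\tr R)^2=(\varsigma-2)^2.
\]
Thus $\int|R|^2\leq2\int(\tr R)^2$ for every $\sigma$. For small $\epsilon$ we conclude that $R=0$, so all the rays from $y$ end at one point $p$.

Their union is both the future light cone of $y$ and the past light cone of $p$. By closeness to de Sitter space, the first is embedded for $0<t\leq3\pi/4$ and the second for $\pi/4\leq t<\pi$. The union is therefore a connected null hypersurface which meets each interior slice in an embedded sphere, and it separates the interior of $M$. Future directed timelike curves cross it in only one direction. So it is achronal, and its generators are null lines.
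\end{proof}

\section{Inverse Scattering for Einstein Spacetimes}\label{einst}

We finish by proving Theorem \ref{einstein}. We need the following known results on the equation $\operatorname{Ric}(g)=ng$, with $n\geq3$.
\begin{itemize}
\item[(1)] For a solution of the form \eqref{nf}, the Taylor series of $h$ at $x=0$ is determined by its terms of order at most $n$ (Fefferman and Graham \cite{FG}).
\item[(2)] Two solutions of the form \eqref{nf} which agree to infinite order on $Y_-$ agree near $Y_-$ (Hintz \cite[Theorem 1.1]{Hi}; for $n=3$ see Friedrich \cite{F1}).
\item[(3)] An initial data set has a maximal globally hyperbolic development, which is unique up to isometry and contains every other development (Choquet-Bruhat and Geroch \cite{CBG}).
\item[(4)] A four-dimensional asymptotically simple, asymptotically de Sitter solution which contains a null line is isometric to de Sitter space (Galloway \cite{Ga}).
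\end{itemize}

\begin{proof}
In case (i), hypothesis (H) holds with $\cO=Y_-$. Estimate \eqref{ordern} is valid for every mass, so $h_2-h_1=O(x^{n+1})$. By (1) and (2) the metrics are isometric near $Y_-$. They are therefore developments of the same data on a Cauchy surface $\{x=c\}$. Both are null geodesically complete, hence inextendible, and so both are maximal. By (3) they are isometric.

In case (ii), every light ray of $g_1$ has an endpoint on each of $Y_\pm$, so $g_1$ is asymptotically simple. By (4) it has no null line. By Proposition \ref{nullline} it has no refocusing point, and case (i) applies.

In case (iii), either both metrics are isometric to de Sitter space, or case (ii) applies after relabelling.
\end{proof}

\end{document}
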